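\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Linearizing Toda flows and \\ the topology of the loop amplituhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the amplituhedron of planar $\mathcal N=4$ super Yang--Mills theory at every loop order, for any number of particles, any helicity and all positive external data. With $\ell$ loops, the open amplituhedron is homeomorphic to the product of a Euclidean space and the configuration space of $\ell$ points in the plane. Its closure is always contractible, and is a closed ball exactly when $\ell\le1$. The ball theorem for $\ell=0$ is a recent result of Lam. For data made of eigenvectors of a Jacobi matrix, a chart which linearizes the Toda flow displays the amplituhedron as a truncated cone. A convexity argument carries the conclusions to all other data.
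\end{abstract}

{\noindent\bf MSC-class:} 14M15; 37J35; 55R80; 81T60.

\section{Introduction}

Arkani-Hamed and Trnka \cite{AT} defined the amplituhedron as a semialgebraic set encoding scattering amplitudes. Take $k\ge0$, $n\ge k+4$ and a real $n\times(k+4)$ matrix $Z$ which is {\it positive}, meaning that its maximal minors are positive. Identify a matrix with its row space, and let $\Gr_{\ge0}(j,n)$ and $\Gr_{>0}(j,n)$ consist of the $j$-planes in $\RR^n$ with nonnegative, respectively positive, maximal minors. For $j\le k+4$, set
\[ \cT_j(Z)=\{CZ:\ C\in\Gr_{\ge0}(j,n)\},\qquad \cT^\circ_j(Z)=\{CZ:\ C\in\Gr_{>0}(j,n)\}. \]
These are sets of $j$-planes in $\RR^{k+4}$, oriented by the rows of $CZ$. Their codimension is usually called $m$. The {\it tree amplituhedron} of physics is $\cT_k(Z)$, for which $m=4$.

Quantum corrections require {\it loops}. A {\it configuration} is a tuple $(Y,W_1,\dots,W_\ell)$ of subspaces of $\RR^{k+4}$ with $\dim Y=k$, $\dim W_a=k+2$ and $Y\subset W_a$. The {\it open $\ell$-loop amplituhedron} $\cA^\circ(Z)$ is the set of configurations for which
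\begin{equation}\label{def}
Y\in\cT_k^\circ(Z),\qquad W_a\in\cT^\circ_{k+2}(Z),\qquad \det(Y,A_a,B_a,A_b,B_b)>0\quad(a\ne b),
\end{equation}
where $A_a,B_a$ complete an oriented basis of $Y$ to one of $W_a$. The {\it $\ell$-loop amplituhedron} $\cA(Z)$ is its closure. This is the definition of Arkani-Hamed, Thomas and Trnka \cite{ATT}. They express the first two conditions by counting sign changes, which is equivalent by \cite{Gal1,PSW}. For the comparison with definitions by linear projection, and for tilings, see \cite{Gal2,Tessler}.

Tree amplituhedra were long expected to be closed balls. Karp and Williams \cite{KW} settled the case $m=1$. Galashin, Karp and Lam \cite{GKL}, and later Bloch and Karp \cite{BK}, treated special matrices $Z$. For $m=4$ and all $Z$, Even-Zohar, Lakrec and Tessler \cite{ELT} proved that the interior is an open ball, and Lam \cite{Lam} has now proved that $\cT_k(Z)$ is a closed ball. He also reports a closed ball theorem of Hernandez Juan for $m=2$.

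The topology of the loop amplituhedron has remained an open problem. Franco, Galloni, Mariotti and Trnka \cite{FGMT} began its study by enumerating boundaries in small cases, and there were indications that it is not always a ball (see \cite[Section 3]{Luk}). Dian, Mazzucchelli and Tellander \cite{DMT} analyzed the case $n=4$, $k=0$, $\ell=2$, where the interior is not simply connected. We know of no answer for general $n$, $k$ and $Z$, even for one loop. In that case $\cA(Z)$ is a set of flags, and a related ball question for flags is raised in \cite[Problem 5.3]{BKX}.

\medskip
Our tool comes from the work of Leite, Saldanha, Mart\'inez Torres and Tomei \cite{LSMT} on Toda flows. They use a triangular factorization to obtain charts in which the flow is linear and diagonal. The charts contain the limit points of the flow, and they turn its invariant constraints (there, matrix profiles) into conditions of a very simple form.

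In our setting, the construction reads as follows. Represent the flag $Y\subset W_a$ by the first $k$ and the first $k+2$ rows of
\begin{equation}\label{chart}
U_a=\begin{pmatrix} I_k&P_1&P_2\\ 0&I_2&R_a\\ 0&0&I_2\end{pmatrix}.
\end{equation}
The {\it linearizing variables} are $x=(P_1,P_2,R_1,\dots,R_\ell)\in\RR^d$, where $d=4k+4\ell$. For a diagonal matrix $D$, the Toda flow on flags is $U_a\mapsto e^{-tD}U_ae^{tD}$, and its limit point is $x=0$ when the entries of $D$ decrease. The determinant in \eqref{def} becomes $\det(R_a-R_b)$. Thus the role of a profile is played by the invariant cone
\[ \Gamma=\{x\in\RR^d:\ \det(R_a-R_b)\ge0\ \hbox{ for all }a\ne b\}, \]
which does not depend on $n$ or $Z$. Let $\Gamma^\circ$ be defined by the strict inequalities, and let $\Conf_\ell(\RR^2)$ be the space of ordered $\ell$-tuples of distinct points in the plane.

\begin{theo}\label{main}
Let $k\ge0$, $n\ge k+4$, $\ell\ge0$, and let $Z$ be any positive matrix.
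\begin{enumerate}
\item $\cA^\circ(Z)$ is homeomorphic to $\Conf_\ell(\RR^2)\times\RR^{4k+2\ell}$.
\item $\cA(Z)$ is contractible.
\item For $\ell\le1$, $\cA(Z)$ is homeomorphic to a closed ball of dimension $4k+4\ell$. For $\ell\ge2$, it is not a manifold with boundary.
\end{enumerate}
\end{theo}

By classical facts on configuration spaces \cite{Arnold,FN}, the open amplituhedron is therefore connected and aspherical. Its fundamental group is the pure braid group on $\ell$ strands, and its Poincar\'e polynomial is $(1+t)(1+2t)\cdots(1+(\ell-1)t)$.

For some data we get more. A {\it Jacobi matrix} $J$ is a real, symmetric, tridiagonal $n\times n$ matrix with $J_{i,i+1}>0$. Let $Z_J$ have as columns the unit eigenvectors of its $k+4$ largest eigenvalues, in decreasing order. With the signs chosen in Subsection \ref{flow}, $Z_J$ is positive.

\begin{theo}\label{cone}
In linearizing variables, there is a homeomorphism of $\RR^d$ taking $\cA(Z_J)$ to $\Gamma\cap\{|x|\le1\}$ and $\cA^\circ(Z_J)$ to $\Gamma^\circ\cap\{|x|<1\}$.
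\end{theo}

The case $\ell=0$ of Theorem \ref{main} belongs to \cite{ELT,Lam}, although we do not use \cite{Lam}. The proof of Theorem \ref{cone} follows the contractive flow argument of \cite{GKL}, applied to the data $Z_J$ at tree level in \cite{BK}. To pass from $Z_J$ to an arbitrary $Z$, we change one column at a time and use convexity, a property studied for tree amplituhedra in \cite{MP}. The loops are carried along by an extension lemma of Kirszbraun--Minty type. Extension problems of this kind were connected to amplituhedra by Galashin \cite{Gal1}.

\medskip
Section \ref{example} lists the facts we quote and works out the case $n=4$. Theorem \ref{cone} is proved in Section \ref{linear} and Theorem \ref{main} in Section \ref{change}, using a criterion for balls established in Section \ref{balls}. Standard topological results are collected in the Appendix.

For $\ell\ge2$ and general $Z$, we determine the closed set $\cA(Z)$ only up to homotopy. Whether it is always homeomorphic to the truncated cone of Theorem \ref{cone} is left open.

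\section{Notation and the four-point example}\label{example}

\subsection{Notation}

We fix a Jacobi matrix $J$, with eigenvalues $\lambda_1>\dots>\lambda_n$. For $t>0$, all minors of $e^{tJ}$ are positive \cite[Theorem 3.3.4]{Karlin}. By the Cauchy--Binet formula, if $Z$ is positive then so is $e^{tJ}Z$, and
\begin{equation}\label{nest}
\cT_j(e^{tJ}Z)\subset\cT_j^\circ(Z),\qquad t>0.
\end{equation}
The map $(C,Z)\mapsto(CZ,Z)$ is a submersion, so the pairs $(V,Z)$ with $V\in\cT_j^\circ(Z)$ form an open set.

Let $Z_1,\dots,Z_n$ be the rows of $Z$, and put $Z_{n+1}=(-1)^{k-1}Z_1$. The {\it brackets} of a plane $W$ of codimension two and of a plane $Y$ of codimension four are, respectively,
\[ \det(W,Z_i,Z_{i+1})\qquad\hbox{and}\qquad\det(Y,Z_i,Z_{i+1},Z_j,Z_{j+1}), \]
where $1\le i,j\le n$ and the pairs $\{i,i+1\}$, $\{j,j+1\}$ are disjoint modulo $n$. By Cauchy--Binet, a bracket of $CZ$ is a nonempty sum of products of a maximal minor of $C$ and a maximal minor of $Z$, all with sign $+$. Hence brackets are positive on $\cT_k^\circ(Z)$ and on $\cT^\circ_{k+2}(Z)$. The same computation applies to $k$-planes $CZ$ when $Z$ is a positive matrix with $k+2$ columns.

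We need one result about tree amplituhedra.

\medskip
\noindent(Boundary) {\it Let $Z$ be positive and $j\in\{k,k+2\}$. At each point of the topological boundary of $\cT_j(Z)\subset\Gr(j,k+4)$, some bracket vanishes.}

\medskip
For $j=k$ this is the description of the boundary in \cite{ELT}. For $j=k+2$, Theorem 5.1 of \cite{PSW} states that $\cT_{k+2}(Z)$ is the closure of the set of $W$ with positive brackets for which the sequence $\det(W,Z_1,Z_i)$, $2\le i\le n$, changes sign $k+2$ times. When the brackets are positive, the end terms of this sequence are nonzero and the neighbors of a zero term have opposite signs. The number of sign changes is then locally constant, and (Boundary) follows.

Finally, $\cF(Z)$ denotes the compact set of configurations with $Y\in\cT_k(Z)$ and all $W_a\in\cT_{k+2}(Z)$, with no condition between different loops. The open set $\cF^\circ(Z)$ is defined in the same way from $\cT_k^\circ(Z)$ and $\cT^\circ_{k+2}(Z)$. All our sets are semialgebraic. They are also equivariant: if $\det g>0$, then $\cA^\circ(Zg)=\cA^\circ(Z)g$, and similarly for the others.

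\subsection{Four points}

Let $n=4$ and $k=0$. The columns of
\[ Z=\begin{pmatrix}1&-3&3&-1\\1&-1&-1&1\\1&1&-1&-1\\1&3&3&1\end{pmatrix}
\quad\hbox{are eigenvectors of}\quad
\begin{pmatrix}0&3&0&0\\1&0&2&0\\0&2&0&1\\0&0&3&0\end{pmatrix}, \]
with eigenvalues $3,1,-1,-3$. Up to positive scalings of rows and columns, $Z$ is a matrix $Z_J$. A loop is a plane $(I_2,R)$, and $Z_i,Z_{i+1}$ span the plane $(I_2,X_i)$, where
\[ X_1=\begin{pmatrix}-3&2\\-2&1\end{pmatrix},\ 
X_2=\begin{pmatrix}-1&0\\0&-1\end{pmatrix},\ 
X_3=\begin{pmatrix}-3&-2\\2&1\end{pmatrix},\ 
X_4=\begin{pmatrix}3&0\\0&1/3\end{pmatrix}. \]
The set $\cT_2^\circ(Z)$ is the component of the origin in $\{R:\det(R-X_i)>0,\ 1\le i\le4\}$. The Toda flow is
\[ R(t)=\begin{pmatrix}e^{-4t}r_{11}&e^{-6t}r_{12}\\e^{-2t}r_{21}&e^{-4t}r_{22}\end{pmatrix}. \]
It eventually brings any $\ell$ matrices $R_a$ into $\cT_2^\circ(Z)$, while multiplying each $\det(R_a-R_b)$ by $e^{-8t}$. So only the inequalities between loops matter for the topology. They force the first columns of the $R_a$ to be distinct points of $\RR^2$, which is the source of the braids. They are also linear in the second columns, as is visible, in other coordinates, in \cite{AT2}.

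\section{Linearizing the loop amplituhedron}\label{linear}

\subsection{Euclidean charts}

Consider the configurations for which the minor of $Y$ in the first $k$ columns and the minor of each $W_a$ in the first $k+2$ columns are nonzero. Gaussian elimination brings them uniquely to the form \eqref{chart}, so we identify them with $\RR^d$. Call $Z$ {\it adapted} if its first $j$ columns form a positive matrix for $j=k,k+2,k+4$. This is an open condition.

\begin{prop}[Euclidean charts]\label{charts}
For every positive $Z$ there is $g$, with $\det g>0$, such that $Zg$ is adapted. If $Z$ is adapted, then
\[ \cF(Z)\subset\RR^d,\qquad \cA^\circ(Z)=\cF^\circ(Z)\cap\Gamma^\circ . \]
The sets $\cF(Z)$ are uniformly bounded when $Z$ ranges over a compact set of adapted matrices.
\end{prop}

\begin{proof}
Let $Z$ be positive with $r\ge2$ columns, and set $v=Z_n-\epsilon Z_{n-1}+\epsilon^2Z_{n-2}-\cdots$. Given a set $I$ of $r-1$ rows, let $n-q$ be the largest index outside $I$. The term of lowest order in $\det(Z_I,v)$ is $\epsilon^q$ times a maximal minor of $Z$, so all these determinants are positive for small $\epsilon>0$. Choose $g$ with $\det g>0$ and $vg=e_r$. The first $r-1$ columns of $Zg$ then form a positive matrix. Repeating the procedure on these columns proves the first claim.

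Let $Z$ be adapted, $j\in\{k,k+2\}$ and $C\in\Gr_{\ge0}(j,n)$. By Cauchy--Binet, the minor of $CZ$ in the first $j$ columns is positive. Thus $CZ$ has full rank, its orientation does not depend on $C$, the set $\cF(Z)$ lies in the chart, and the rows of \eqref{chart} are oriented bases. The determinant in \eqref{def} is therefore $\det(R_a-R_b)$. The variables are continuous functions of $Z$ and of the planes $C$, which range over compact sets. This gives the uniform bound.
\end{proof}

\begin{prop}[The cone]\label{gamma}
The set $\Gamma^\circ$ is dense in $\Gamma$ and is homeomorphic to $\Conf_\ell(\RR^2)\times\RR^{4k+2\ell}$.
\end{prop}

\begin{proof}
The determinant of $2\times2$ matrices is a quadratic form of signature $(2,2)$. In suitable linear coordinates $R=(\alpha,\beta)\in\RR^2\times\RR^2$ it equals $|\alpha|^2-|\beta|^2$, and $\Gamma^\circ$ is given by $|\beta_a-\beta_b|<|\alpha_a-\alpha_b|$. The projection to $(\alpha_1,\dots,\alpha_\ell)$ has image $\Conf_\ell(\RR^2)$ and convex fibers, so Proposition \ref{fibers} gives the homeomorphism.

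Given a point of $\Gamma$, multiply all $\beta_a$ by $1-\epsilon$. The inequalities become strict for all pairs with $R_a\ne R_b$. A much smaller perturbation making the $\alpha_a$ distinct then yields a point of $\Gamma^\circ$.
\end{proof}

\subsection{The Toda flow and the conical structure}\label{flow}

Apply the Perron--Frobenius theorem to the $j$-th exterior power of $e^J$. It shows that the matrix of the first $j$ eigenvectors of $J$ has nonzero maximal minors of a common sign. We choose the signs of the eigenvectors successively so that these minors are positive. Then $Z_J$ is adapted, and
\[ e^{tJ}Z_J=Z_Je^{tD},\qquad D=\diag(\lambda_1,\dots,\lambda_{k+4}). \]

Let $\phi_t$ be the flow on configurations given by right multiplication by $e^{tD}$. Restoring the form \eqref{chart}, we find that it sends $U_a$ to $e^{-tD}U_ae^{tD}$. Up to transposition, this is the evolution of the triangular factor of the eigenvector matrix under the symmetric Toda flow \cite[Section 3.2]{LSMT}. The variable in position $(i,j)$, where $i<j$, is multiplied by $e^{t(\lambda_j-\lambda_i)}$. Hence $\phi_t$ is a diagonal linear contraction of $\RR^d$ for $t>0$. It multiplies each $\det(R_a-R_b)$ by a positive number, so it preserves $\Gamma$ and $\Gamma^\circ$.

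\begin{proof}[Proof of Theorem \ref{cone}]
Assume $d>0$, and write $\cF=\cF(Z_J)$ and $\cF^\circ=\cF^\circ(Z_J)$. From \eqref{nest},
\[ \phi_t(\cF)=\cF(e^{tJ}Z_J)\subset\cF^\circ,\qquad t>0. \]
If the rows of $C$ are the first $j$ eigenvectors of $J$, then $C\in\Gr_{>0}(j,n)$ and $CZ_J=(I_j,0)$. Thus the limit point $0$ belongs to $\cF^\circ$.

The map $(t,v)\mapsto\phi_t(v)$ is a homeomorphism from $\RR\times S^{d-1}$ to $\RR^d\setminus\{0\}$. Since $\cF$ is a compact neighborhood of $0$, each $v\in S^{d-1}$ has a first time $\tau(v)$ at which its orbit lies in $\cF$. By the inclusion above and the openness of $\cF^\circ$,
\[ \phi_t(v)\in\cF\iff t\ge\tau(v),\qquad \phi_t(v)\in\cF^\circ\iff t>\tau(v). \]
As $\cF$ is closed and $\cF^\circ$ is open, $\tau$ is both lower and upper semicontinuous. Therefore
\[ h(\phi_t(v))=\phi_{t-\tau(v)}(v),\qquad h(0)=0, \]
defines a homeomorphism of $\RR^d$ taking $\cF^\circ$ to the open unit ball. It preserves each orbit, and hence $\Gamma^\circ$. By Proposition \ref{charts}, it takes $\cA^\circ(Z_J)$ to $\Gamma^\circ\cap\{|x|<1\}$. Now take closures, using Proposition \ref{gamma}.
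\end{proof}

The same linearization, applied to the data, joins every positive $Z$ to $Z_J$.

\begin{prop}[Asymptotics]\label{path}
Let $Z$ be positive. Then $\det(Z_J^\top Z)>0$, the matrices
\[ Z(t)=e^{tJ}\,Z\,(Z_J^\top Z)^{-1}e^{-tD},\qquad t\ge0, \]
are positive, and $Z(t)\to Z_J$ as $t\to\infty$.
\end{prop}

\begin{proof}
The positivity statements follow from Cauchy--Binet. Express the columns of $Z(t)$ in the eigenbasis of $J$. The top block is $I_{k+4}$, and the entry $(i,j)$ with $i>k+4$ is a constant multiple of $e^{t(\lambda_i-\lambda_j)}$.
\end{proof}

\section{Changing the external data}\label{change}

\subsection{Two lemmas}

\begin{lemma}[Brackets control paths]\label{paths}
Let $j\in\{k,k+2\}$. Let $(V^s,Z^s)$, $0\le s\le1$, be a path of $j$-planes and positive matrices along which no bracket vanishes. If $V^0\in\cT_j^\circ(Z^0)$, then $V^s\in\cT_j^\circ(Z^s)$ for all $s$.
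\end{lemma}

\begin{proof}
The set of $s$ with this property is open, and we show that it is closed. Let $(V,Z)$ correspond to a limit of such values. By compactness, $V=CZ$ with $C\in\Gr_{\ge0}(j,n)$. Take a connected neighborhood $\mathcal V$ of $V$ on which no bracket vanishes, for all data close to $Z$. For small $t>0$, $\mathcal V$ contains the point $Ce^{tJ}Z$ of $\cT_j(e^{tJ}Z)$ and, by (Boundary), misses the boundary of this set. Hence $\mathcal V\subset\cT_j(e^{tJ}Z)$, and $V\in\cT_j^\circ(Z)$ by \eqref{nest}.
\end{proof}

The next lemma is a strict form of the finite extension property of monotone maps \cite{DF,Minty}. We write $(z,w)$ for the $2\times2$ matrix with columns $z$ and $w$.

\begin{lemma}[Extension]\label{extension}
Let $X_i=(z_i,w_i)$ be finitely many matrices with $\det(X_i-X_j)\ge0$ for all $i,j$, and let $z\in\RR^2$. The following are equivalent.
\begin{enumerate}
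\item There is no $w\in\RR^2$ such that $\det((z,w)-X_i)>0$ for all $i$.
\item There is a set $I$ of indices such that $\det(X_i-X_j)=0$ for all $i,j\in I$ and $z$ lies in the convex hull of the $z_i$, $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $f_i(w)=\det(z-z_i,w-w_i)$ are affine. By the separation theorem, they cannot all be made positive if and only if some convex combination $\sum c_if_i$ is a nonpositive constant. The combination is constant exactly when $z=\sum c_iz_i$. In that case, evaluate it at $w=\sum c_iw_i$. Since $\det$ is a quadratic form, the value is
\[ \sum_i c_i\det\Big(\sum_jc_jX_j-X_i\Big)=\sum_{i<j}c_ic_j\det(X_i-X_j). \]
This is nonpositive exactly when $\det(X_i-X_j)=0$ for all $i,j$ in the support of $c$.
\end{proof}

Thus the existence of $w$ depends only on the first columns and on which of the determinants $\det(X_i-X_j)$ vanish.

\subsection{Changing one column}

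Split the linearizing variables as $x=(y,u)$, where $u\in\RR^{k+2\ell}$ collects the last columns of $P_2,R_1,\dots,R_\ell$. Set $\pi(x)=y$.

\begin{prop}[Convex fibers over a fixed base]\label{column}
Let $Z$ and $Z'$ be adapted matrices which differ only in the last column. Then $Z^s=(1-s)Z+sZ'$ is adapted for $0\le s\le1$, and the following hold.
\begin{enumerate}
\item If $x\in\cF^\circ(Z)$, $x'\in\cF^\circ(Z')$ and $\pi(x)=\pi(x')$, then $(1-s)x+sx'\in\cF^\circ(Z^s)$. The same is true with $\cA^\circ$ in place of $\cF^\circ$.
\item $\pi(\cA^\circ(Z))=\pi(\cA^\circ(Z'))$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a segment of pairs $(x,Z)$ on which only $u$ and the last column of $Z$ vary. The minors of $Z$, the brackets and the functions $\det(R_a-R_b)$ are determinants in which at most one column varies, so they are affine along the segment. If positive at both ends, they are positive throughout. Together with Lemma \ref{paths}, this proves that $Z^s$ is adapted and gives (1).

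For (2), take $x=(Y,W_1,\dots,W_\ell)\in\cA^\circ(Z)$. Write $Y=CZ$ with $C\in\Gr_{>0}(k,n)$, and put $Y'=CZ'\in\cT_k^\circ(Z')$. The normalized matrices $(I_k,P_1,P_2)$ of $Y$ and $Y'$ differ only in the last column.

Subtract from the two rows $Z_i,Z_{i+1}$ combinations of the rows of $Y$, so as to obtain a matrix $(0,G_i,H_i)$ with $2\times2$ blocks $G_i,H_i$. Let $\hat Z$ be the positive matrix formed by the first $k+2$ columns of $Z$. Up to a positive factor, $\det G_i$ is a bracket of $C\hat Z$, so $\det G_i>0$. With $X_i=G_i^{-1}H_i$ we have
\begin{align*}
\det(Y,Z_i,Z_{i+1},Z_j,Z_{j+1})&=\det G_i\,\det G_j\,\det(X_i-X_j),\\
\det(W_a,Z_i,Z_{i+1})&=\det G_i\,\det(R_a-X_i).
\end{align*}
Define $X_i'$ in the same way from $Y'$ and $Z'$. Then $X_i$ and $X_i'$ have the same first column. In both families, the difference of two members with distinct indices has zero determinant if the indices are cyclically consecutive, and positive determinant otherwise.

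We now choose $R_1',\dots,R_\ell'$ successively. We require that $R_a'$ have the same first column as $R_a$, and that
\[ \det(R_a'-X_i')>0\quad(1\le i\le n),\qquad\det(R_a'-R_b')>0\quad(b<a). \]
At step $a$, compare the families
\[ X_1,\dots,X_n,R_1,\dots,R_{a-1}\qquad\hbox{and}\qquad X_1',\dots,X_n',R_1',\dots,R_{a-1}'. \]
Both satisfy the hypothesis of Lemma \ref{extension}, with the same first columns and the same vanishing determinants. The first family admits the extension $R_a$, so the second admits an extension $R_a'$.

We have obtained $x'$ with $\pi(x')=\pi(x)$, which lies in $\Gamma^\circ$ and has positive brackets for $Z'$. The brackets stay positive along the segment from $(x,Z)$ to $(x',Z')$. Lemma \ref{paths} then gives $x'\in\cF^\circ(Z')$, so $x'\in\cA^\circ(Z')$. The opposite inclusion follows by symmetry.
\end{proof}

Say that two positive matrices differ by an {\it elementary move} if, after right multiplication by a common $g$ with $\det g>0$, they are adapted and differ only in the last column.

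\begin{prop}[Small deformations]\label{small}
Let $Z$ be adapted and $\epsilon>0$. Every $Z'$ sufficiently close to $Z$ is joined to $Z$ by $k+4$ elementary moves, and there is a continuous map $\cA^\circ(Z')\to\cA^\circ(Z)$ which moves each point by less than $\epsilon$.
\end{prop}

\begin{proof}
First consider a change in the last column. Take $\eta>0$ such that the closed ball of radius $2\eta$ around $Z$ consists of adapted matrices, and let $M$ bound the corresponding sets $\cF$. Suppose that $Z^0$ and $Z^1$ differ only in the last column, with $|Z^0-Z|\le\eta$ and $|Z^1-Z^0|=s\eta$, where $0<s\le1$. Then $Z^1=(1-s)Z^0+sZ^2$ for some $Z^2$ in the ball. By Propositions \ref{column} and \ref{fibers}, the projection $\pi$ has a continuous section $\sigma:\pi(\cA^\circ(Z^0))\to\cA^\circ(Z^2)$. By Proposition \ref{column}, the map
\[ x\mapsto(1-s)x+s\,\sigma(\pi(x)) \]
takes $\cA^\circ(Z^0)$ into $\cA^\circ(Z^1)$. It moves points by at most $2Ms$.

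Now choose a basis of row vectors $v_1,\dots,v_{k+4}$, all close to $e_{k+4}$. Let $g_i^{-1}$ be the identity matrix with its last row replaced by $v_i$, so that $\det g_i>0$ and $Zg_i$ is adapted. Write $Z'-Z=\sum c_iv_i$ with column vectors $c_i$, which tend to zero as $Z'\to Z$. Pass from $Z'$ to $Z$ by removing one term at a time. After multiplication by $g_i$, the $i$-th step changes only the last column of a matrix close to $Zg_i$, so it is an elementary move. Apply the first paragraph at each $Zg_i$ and compose the resulting maps. The fixed matrices $g_i^{\pm1}$ act uniformly continuously on the compact space of configurations, so the total displacement tends uniformly to zero as $Z'\to Z$.
\end{proof}

\begin{coro}[The closed amplituhedron]\label{closed}
If $Z$ is adapted, then $\cA(Z)=\cF(Z)\cap\Gamma$, and the fibers of $\pi$ on $\cA(Z)$ are convex.
\end{coro}

\begin{proof}
For small $t>0$ the matrix $e^{-tJ}Z$ is adapted, and \eqref{nest} gives
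\begin{equation}\label{back}
\cF(Z)\subset\cF^\circ(e^{-tJ}Z).
\end{equation}
The right-hand side is open and $\Gamma^\circ$ is dense in $\Gamma$. Hence $\cF(Z)\cap\Gamma$ lies in the closure of $\cA^\circ(e^{-tJ}Z)$. Letting $t\to0$ and using Proposition \ref{small}, we get $\cF(Z)\cap\Gamma\subset\cA(Z)$. The reverse inclusion is clear.

Take two points of $\cA(Z)$ in the same fiber. The segment joining them lies in $\Gamma$, whose inequalities are linear in $u$. By \eqref{back} and Proposition \ref{column}, it also lies in $\cF(e^{-tJ}Z)$ for all small $t>0$. By compactness of the nonnegative Grassmannians, it lies in $\cF(Z)$.
\end{proof}

\subsection{Braids, contractibility and balls}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z,Z'$ be as in Proposition \ref{column}, and let $B$ be the common image of $\cA^\circ(Z)$ and $\cA^\circ(Z')$ under $\pi$. By Proposition \ref{fibers}, both sets are homeomorphic to $B\times\RR^{k+2\ell}$. Their closures are compact and project onto $\overline B$, with convex fibers by Corollary \ref{closed}. By (Vietoris) in the Appendix, both closures are homotopy equivalent to $\overline B$.

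Thus elementary moves preserve the homeomorphism type of $\cA^\circ$ and the homotopy type of $\cA$. By Propositions \ref{charts} and \ref{small}, these types are locally constant on the set of positive matrices. By Proposition \ref{path}, they are the same for $Z$ and for $Z_J$. Since $\Gamma$ and $\Gamma^\circ$ are invariant under positive dilations, $\Gamma\cap\{|x|\le1\}$ is contractible and $\Gamma^\circ\cap\{|x|<1\}$ is homeomorphic to $\Gamma^\circ$. Claims (1) and (2) now follow from Theorem \ref{cone} and Proposition \ref{gamma}.

For (3), assume that $Z$ is adapted and $d>0$. If $\ell\le1$, there are no inequalities between loops, and \eqref{back} reads $\cA(Z)\subset\cA^\circ(e^{-tJ}Z)$. Proposition \ref{small} then provides maps from $\cA(Z)$ to its interior which are arbitrarily close to the identity. By Corollary \ref{closed}, $\cA(Z)$ is convex in the direction of any coordinate of $u$. It is contractible by (2), and $d$ is a multiple of $4$. By Proposition \ref{criterion} below, it is a closed ball.

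If $\ell\ge2$, take a point of $\cA^\circ(Z)$ and replace $R_2$ by $R_1$. Near the resulting point, $\cA(Z)$ is defined by the single inequality $\det(R_1-R_2)\ge0$, again by Corollary \ref{closed}. So it is locally the product of $\RR^{d-4}$ and the set $\{|\alpha|\ge|\beta|\}$, which is the cone over a solid torus. The local homology at this point is nonzero in degree $d-2$. This cannot happen in a $d$-dimensional manifold with boundary.
\end{proof}

\begin{remark}
The homeomorphism in (1) can be chosen to commute with permutations of the loops. Indeed, $h$ already does, and the sections in Proposition \ref{fibers} can be averaged. The open amplituhedron with unlabeled loops is therefore aspherical, with the full braid group as its fundamental group.
\end{remark}

\section{A criterion for balls}\label{balls}

A compact contractible domain may have a boundary which is not simply connected, and the same can happen in the link of a boundary point. Convexity in one direction rules out both possibilities.

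\begin{prop}\label{criterion}
Let $d=4$ or $d\ge6$. Let $K\subset\RR^d=\RR^{d-1}\times\RR$ be compact, semialgebraic and contractible, with interior $\Omega$. Suppose that
\begin{enumerate}
\item[(a)] every vertical line meets $K$ in a convex set;
\item[(b)] for every $\epsilon>0$ there is a continuous map $r:K\to\Omega$ with $|r(x)-x|<\epsilon$ for all $x$.
\end{enumerate}
Then $K$ is homeomorphic to a closed ball of dimension $d$.
\end{prop}

\begin{proof}
Let $\rho$ retract a neighborhood of $K$ onto $K$. For small $\epsilon$, the homotopy $\rho((1-s)x+s\,r(x))$ joins the identity to $r$ and moves points arbitrarily little. If $U\subset\RR^d$ is open, it deforms any given map of a disk and its boundary to $(U\cap K,U\cap\Omega)$ into $U\cap\Omega$, through maps of pairs. Hence
\begin{equation}\label{weak}
U\cap\Omega\hookrightarrow U\cap K\quad\hbox{is a weak homotopy equivalence.}
\end{equation}

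{\it Step 1: homology.} Let $p\in\partial K$, and let $B$ be a small open ball centered at $p$, as in (Cones). Let $\Lambda$ and $\Sigma$ be the intersections of $K$ and $\partial K$ with the sphere $\partial B$. Apply \eqref{weak} to $B$ and to $B\setminus\{p\}$. Since $B\cap K$ is a cone, we find that $B\cap\Omega$, $\Lambda\setminus\Sigma$ and $\Lambda$ are contractible. The set $\Lambda\setminus\Sigma$ is open in $\partial B$, so Poincar\'e duality gives
\[ \tilde H^{j-1}(\Sigma)=H^j(\Lambda,\Sigma)=H^j_c(\Lambda\setminus\Sigma)=H_{d-1-j}(\hbox{point}). \]
Thus $\Sigma$ has the homology of $S^{d-2}$, for every $p$. It follows that $\partial K$ is a homology manifold of dimension $d-1$, and hence that $\Sigma$ is one of dimension $d-2$. The same computation for the pair $(K,\partial K)$ shows that $\partial K$ has the homology of $S^{d-1}$.

\smallskip
{\it Step 2: $\partial K$ is simply connected.} Let $K^+$ be the set of points of $K$ whose closed upward vertical ray misses $\Omega$, and define $K^-$ with downward rays. These are closed semialgebraic subsets of $\partial K$. By (a), vertical lines also meet $\Omega$ in convex sets, so $\partial K=K^+\cup K^-$. A vertical line which meets $K$ meets each of $K^\pm$ in a nonempty compact interval. Applying (Vietoris) to the vertical projections of $K$ and $K^\pm$, we see that $K^\pm$ are contractible. The claim follows from (Unions).

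\smallskip
{\it Step 3: $\Sigma$ is simply connected if $d\ge6$.} Put $p=0$, let $\nu$ be the vertical axis, and take the conical structure of $B$ compatible with $K^\pm$ and $\nu$. Choose $\theta>0$, and then a closed disk $\Delta\subset\RR^{d-1}$ centered at $0$, with $N=\Delta\times[-\theta,\theta]\subset B$. Set
\[ T=K\cap(\Delta\times\{\theta\}),\qquad T'=T\cap\partial K,\qquad E=(K^+\cap N)\cup T. \]
By (Cones), we may take $\Delta$ so small that $T'$ is empty or contractible. Let $B'\subset N$ be a smaller ball centered at $p$.

Let $\gamma$ be a closed curve in $(\Sigma\cap K^+)\setminus\nu$, and slide it along the cone into $B'$. The open set $B'\cap\Omega$ is contractible and $\nu$ has codimension at least three, so $(B'\cap\Omega)\setminus\nu$ is simply connected. By \eqref{weak} for $U=B'\setminus\nu$, the curve $\gamma$ contracts in $(K\cap N)\setminus\nu$.

Each vertical line which meets $K\cap N$ meets $E$ in a compact interval containing the top point of that intersection. So $E\setminus\nu$ and $(K\cap N)\setminus\nu$ project properly, with convex fibers, onto the same set. By (Vietoris), $\gamma$ bounds a singular disk in $E\setminus\nu$. If $T'$ is empty, this disk misses $T$, by connectedness. Otherwise $T'$ is a contractible polyhedron, and we compose the disk with a retraction $T\to T'$, extended by the identity on $\partial K$. In both cases $\gamma$ contracts in $(B\cap\partial K)\setminus\{p\}$, and so the original curve contracts in $\Sigma$. The same argument applies to $K^-$.

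Now $\Sigma$ is a homology manifold of dimension at least four with the homology of a sphere, and $\nu$ meets it in at most two points. Hence $\Sigma\setminus\nu$ is connected and has $H_1=0$. The links of the removed points are connected, so $\pi_1(\Sigma\setminus\nu)\to\pi_1(\Sigma)$ is onto. By (Unions) and the previous paragraph, this map is trivial. Thus $\pi_1(\Sigma)=1$.

\smallskip
{\it Step 4: conclusion.} Let $d\ge6$. By (Manifolds), $\partial K$ is a topological manifold. By Steps 1 and 2 it is a homotopy sphere, and hence a sphere. Let $\hat K$ be the double of $K$ along $\partial K$. The link of $p\in\partial K$ in $\hat K$ is $\Lambda\cup_\Sigma\Lambda$, which has the homotopy type of the suspension of $\Sigma$, that is, of $S^{d-1}$. So $\hat K$ is also a manifold. It has the homotopy type of the suspension of $\partial K$, and is therefore a sphere $S^d$. The sets $B\cap\Omega$ are contractible, so the complement of $\partial K$ in $\hat K$ is locally simply connected at each point of $\partial K$. By (Schoenflies), $K$ is a ball.

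Let $d=4$. By Step 1, $\Sigma$ is a polyhedral $2$-sphere in the $3$-sphere $\partial B$, and it is standard by Alexander's theorem. Hence $\partial K$ is a locally flat $3$-manifold in $\RR^4$. It is a sphere by Step 2 and the Poincar\'e conjecture, and (Schoenflies) applies again.
\end{proof}

\section{Appendix: some basic topology}

We use the following known results, as well as the topological Poincar\'e conjecture. Homology has integer coefficients.

\medskip
\noindent(Cones) A compact semialgebraic set can be triangulated compatibly with finitely many semialgebraic subsets. Given finitely many semialgebraic sets and a point $p$, every sufficiently small closed ball centered at $p$ is homeomorphic to the cone over its boundary, compatibly with these sets away from $p$ and with the distance to $p$ \cite[Chapter 9]{BCR}.

\smallskip
\noindent(Vietoris) A proper continuous surjection between locally compact semialgebraic sets, with convex fibers, is a homotopy equivalence. This is a special case of Smale's theorem \cite{Smale}.

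\smallskip
\noindent(Unions) If a connected polyhedron with $H_1=0$ is the union of two closed subpolyhedra, its fundamental group is normally generated by closed curves lying in one of them. Indeed, by van Kampen's theorem the quotient is the fundamental group of a graph, and a perfect free group is trivial.

\smallskip
\noindent(Manifolds) A polyhedral homology manifold of dimension at least five whose vertices have simply connected links is a topological manifold \cite{Edwards,GS}.

\smallskip
\noindent(Schoenflies) A locally flat $(d-1)$-sphere in $S^d$ bounds two closed balls \cite{Brown}. For $d\ge5$, an embedded $(d-1)$-sphere is locally flat if its complement is locally simply connected at each point of the sphere. The latter result is due to \v Cernavski\u\i\ and Daverman \cite{Daverman}.

\medskip
The last fact is also standard, and we include its short proof.

\begin{prop}\label{fibers}
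Let $O\subset\RR^p\times\RR^q$ be open, with convex fibers over its projection $B\subset\RR^p$. Then $O\to B$ has a continuous section, and $O$ is homeomorphic to $B\times\RR^q$.
\end{prop}

\begin{proof}
Constant sections exist locally, and a partition of unity combines them into a global one. Subtracting it, we may assume that $B\times\{0\}\subset O$. Let $\delta$ be the minimum of $1$ and the distance to the complement of $O$, and consider the continuous map
\[ (y,u)\mapsto\Big(y,\ u\int_0^1\frac{ds}{\delta(y,su)}\Big). \]
On the ray of a unit vector $v$, it sends the radius $r$ to $\int_0^r\delta(y,sv)^{-1}ds$. This function is strictly increasing, and it is unbounded on the part of the ray inside $O$. So the map is a bijection from $O$ to $B\times\RR^q$, and it is a homeomorphism by invariance of domain.
\end{proof}

\end{document}
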